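\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Optimal stealth gluons at hadron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well color-octet vector bosons can hide in the $t\bar t$
invariant-mass distribution while producing a given forward-backward
asymmetry. Allowing any number of gluons, with arbitrary couplings and
energy-dependent widths, we show that a mass spectrum and an asymmetry profile
are compatible at Born level if and only if they satisfy one explicit
inequality. Gluons with no spectral weight below $2m_t$ cannot generate an
asymmetry and be invisible at all masses. However, four of them can give any
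asymmetry below the kinematic limit with a spectrum that is \textit{exactly}
standard outside a freely chosen mass window. For the asymmetry of the original
stealth gluon, the largest excess in $q\bar q\to t\bar t$ is reduced from about
$160\%$ to the minimum possible value, which is below $5\%$. With octets lighter
than $2m_t$ the excess can be removed altogether.
\end{abstract}

\maketitle

\section{Introduction}

The Tevatron and the LHC have measured top-quark pairs from threshold up to a
few TeV. Their invariant-mass distribution is the usual place to look for a new
particle exchanged in the $s$ channel, and its agreement with the standard model
(SM) is often used to limit the effect of that particle on other observables.
How far this inference can be trusted depends on how well a resonance can hide.

The question was raised by the large forward-backward (FB) asymmetry reported at
the Tevatron in 2011. Barcel\'o, Carmona, Masip and Santiago~\cite{stealth}
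showed that a gluon of 850 GeV could produce it and remain unseen in the data of
the time, provided that a new decay channel made it very broad. Later work
considered lighter axigluons~\cite{light} and sets of up to three broad gluons
that shape the mass dependence of the asymmetry~\cite{shaping}. These models
have axial couplings to the light quarks, so the new amplitude necessarily adds
to the rate. A global fit with general couplings~\cite{portrait} also found
regions where interference cancels this addition in the inclusive cross section.
The anomaly itself has gone: the final Tevatron value,
$0.128\pm0.025$~\cite{tev}, agrees with the SM~\cite{nnlo}, as does the LHC
charge asymmetry~\cite{atlas}. Broad gluons and gluon continua are still studied
as physics that bump searches would miss~\cite{broad}, and general spectral
densities have recently been used to describe interference dips~\cite{zeros}. To
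our knowledge, neither the best possible concealment nor a model that attains it
has been found.

In this letter we solve this problem at Born level. We obtain a necessary and
sufficient condition, Eq.~(\ref{main}) below, for a given spectrum and a given
asymmetry to result from the exchange of new gluons, and we construct the
amplitudes whenever it holds. The condition involves the spectrum only through
one logarithmic average. The excess required by an asymmetry can therefore be
spread thinly over all masses, or moved entirely into any chosen interval. Our
starting point is the sum rule for the logarithm of the modulus of a form
factor, which is well known for the pion~\cite{pion}. The new step is its sharp
extension to coupled vector and axial amplitudes with a prescribed asymmetry.

\section{The model}

We consider any number of color-octet vectors with real, flavor-diagonal vector
and axial couplings $g^q_{V,A}$ and $g^t_{V,A}$, in units of the QCD coupling,
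to a massless quark $q$ and to the top quark. Their widths and mixings are
arbitrary. We work at Born level with a stable top quark, keeping the full
propagators of the new fields. The process $gg\to t\bar t$ is then
unchanged~\cite{FR}. We use the variables
\beq
s=\frac{m_{t\bar t}^2}{4m_t^2}\,,\qquad \beta^2=1-\frac1s\,,\qquad
y^2=\frac{2\beta^2}{3-\beta^2}=\frac{s-1}{s+\frac12}\,,\qquad k=\sqrt{1-s}\,,
\eeq
and write $b=\sqrt{3/2}$. The $s$ plane cut along $s\ge1$ is the half plane
$\re k>0$. The point $s=0$ is $k=1$, and $k$ is imaginary on the cut.

The amplitude for $q\bar q\to t\bar t$, relative to that of QCD, is described by
four form factors $F_{ij}$, where $i=V,A$ labels the light-quark current and
$j=V,A$ the top current. The K\"all\'en--Lehmann representation of the
propagators gives
\beq
F_{ij}(s)=\delta_{iV}\delta_{jV}
+s\int_1^\infty\frac{d\rho_{ij}(s')}{s-s'+i0}\,,\qquad
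\int_1^\infty\frac{|d\rho_{ij}(s')|}{s'}<\infty\,.
\label{KL}
\eeq
A narrow gluon contributes to $\rho_{ij}$ a delta function of weight
$g_i^qg_j^t$. These products can have either sign, so the $\rho_{ij}$ are real
but otherwise free. Equation~(\ref{KL}) is our definition of a \textit{heavy}
sector. It includes the width due to $t\bar t$ and to any heavier channel. As
in~\cite{stealth}, decays into light quarks are neglected. States below $2m_t$
are added in Section~\ref{other}.

We group the form factors into two vectors, $V=(F_{VV},F_{AV})$ and
$U=(F_{AA},F_{VA})$. The Born cross section~\cite{FR} is then
\beq
\frac{d\hat\sigma}{d\cos\theta}=\frac{\pi\alpha_s^2\beta}{9m_{t\bar t}^2}
\Big[(2-\beta^2\sin^2\theta)|V|^2+\beta^2(1+\cos^2\theta)|U|^2
+4\beta\cos\theta\,\re V^*\!\cdot U\Big].
\eeq
Integrating over the angle, the ratio $R=\hat\sigma/\hat\sigma_{\rm SM}$ and the
partonic FB asymmetry $A$ are given by
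\beq
R=|V|^2+y^2|U|^2\,,\qquad R\,\frac{A}{A_0}=2y\,\re V^*\!\cdot U\,,\qquad
A_0=\frac{3}{\sqrt{8(3-\beta^2)}}\,.
\label{RA}
\eeq
Thus $|A|\le A_0$, a kinematic limit that grows from $0.61$ to $0.75$. We write
\beq
A(s)=A_0\tanh\eta(s)\,,
\eeq
and consider any profile that stays away from this limit, so that $\eta$ is
bounded. Equation~(\ref{RA}) is equivalent to
\beq
|V\pm yU|^2=\frac{R\,e^{\pm\eta}}{\cosh\eta}\,.
\label{hel}
\eeq

Suppose that the light-quark couplings are axial, as
in~\cite{stealth,light,shaping}. Then $F_{VV}=1$ and $F_{VA}=0$, so
Eq.~(\ref{RA}) gives $(RA/A_0)^2\le4(R-1)$, or
\beq
R\ge\frac{2}{1+\sqrt{1-A^2/A_0^2}}\,.
\label{axial}
\eeq
Whatever their widths, such models have an excess at every mass where they have
an asymmetry. Vector couplings can cancel this excess by interference, and the
question is how far the cancellation can go.

\section{Role of analyticity}

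The answer involves the following average over the mass spectrum,
\beq
\av{f}=\frac1\pi\int_1^\infty\frac{f(s)\,ds}{s\sqrt{s-1}}
=\frac2\pi\int_0^{\pi/2}f\,d\xi\,,\qquad m_{t\bar t}=\frac{2m_t}{\cos\xi}\,.
\eeq
Given an asymmetry profile, we define
\beq
\phi=\frac{\av{y\,\eta}}{\sqrt8}\,,\qquad p=|\cos\phi|\,,\qquad
r=\sqrt{p^2+\tfrac12}\,.
\eeq
Our main result is that \textit{every heavy sector satisfies}
\beq
\av{\ln R}\;\ge\;L[A]\equiv\av{\ln\cosh\eta}+2\ln\frac{p+r}{1+b}\,,
\label{main}
\eeq
\textit{and that, conversely, any pair $(R,A)$ satisfying Eq.~(\ref{main}), with
$\ln R$ and $\eta$ bounded, is produced by a heavy sector of four gluons.}
Functions on the cut are understood up to sets of measure zero.

We need some standard facts about the Smirnov class $N^+$ of the half plane
$\re k>0$~\cite{duren}. This class contains all bounded analytic functions and
all analytic functions with positive real part, and it is closed under sums and
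products. Every $Y\in N^+$ that is real for real $k$ obeys Jensen's inequality,
\beq
\av{\ln|Y|^2}\ge\ln|Y(k=1)|^2\,.
\label{jensen}
\eeq
The form factors belong to $N^+$. Indeed, the kernel in Eq.~(\ref{KL}) is
$(k-1/k)\times k/(k^2+s'-1)$, and $k$, $1/k$ and the last factor all have
positive real part. It is then enough to split $\rho_{ij}$ into its positive and
negative parts.

The first step is to remove the asymmetry by an analytic transformation, of the
type used in the commutative factorization of $2\times2$ Wiener--Hopf
kernels~\cite{khrapkov}. We regard $\eta$ as a function of $y\in[0,1]$, extend
it to an odd function on $[-1,1]$, and define
\beq
\psi(y)=\frac{\sqrt{y^2-1}}{2\pi}\int_{-1}^1
\frac{\eta(x)\,dx}{\sqrt{1-x^2}\,(y-x)}\,,
\label{psi}
\eeq
with $\sqrt{y^2-1}\sim y$ at infinity. This function is analytic outside
$[-1,1]$, is odd, obeys $\psi(y^*)=\psi(y)^*$, and is $O(1/y)$ at infinity. The
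real part of $\sqrt{y^2-1}/(y-x)$ is positive, and its integral with the weight
$dx/(\pi\sqrt{1-x^2})$ is one. Hence $|\re\psi|\le\frac12\sup|\eta|$ everywhere,
and $\re\psi=\eta/2$ on both sides of the slit.

The combinations $\cosh\psi$, $y\sinh\psi$ and $y^{-1}\sinh\psi$ are even in
$y$. They are therefore analytic functions of $s$ in the cut plane, including
the point $s=-\frac12$ where $y=\infty$. The first two are bounded and the third
is bounded by a multiple of $1+1/|k|$, so all three are in $N^+$. At $s=0$ we
can take $y=i\sqrt2$. The substitution $x^2=2\beta^2/(3-\beta^2)$ then gives
\beq
\psi(i\sqrt2)=-\frac{i\sqrt3}{\pi}\int_0^1\frac{\eta\,x\,dx}{(2+x^2)\sqrt{1-x^2}}
=-\frac i\pi\int_0^1\frac{\eta\,\beta\,d\beta}{\sqrt{(3-\beta^2)(1-\beta^2)}}
=-i\phi\,.
\label{psi0}
\eeq

We now introduce the transformed form factors, which are again in $N^+$:
\beq
V'=V\cosh\psi-U\,y\sinh\psi\,,\qquad U'=U\cosh\psi-V\,y^{-1}\sinh\psi\,.
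\label{boost}
\eeq
Since $V'\pm yU'=e^{\mp\psi}(V\pm yU)$, Eq.~(\ref{hel}) is equivalent to
\beq
|V'|^2+y^2|U'|^2=\frac{R}{\cosh\eta}\,,\qquad \re V'^*\!\cdot U'=0
\label{sym}
\eeq
on the cut. By Eq.~(\ref{psi0}), the normalization $V=(1,0)$, $U=0$ at $s=0$
becomes
\beq
V'=(\cos\phi,\,0)\,,\qquad U'=(\sin\phi/\sqrt2,\,0)\qquad\mbox{at }k=1\,.
\label{norm}
\eeq

The inequality follows by completing a square. On the cut $|k|^2=s-1$ and $k$ is
imaginary. Together with Eq.~(\ref{sym}), this implies that $kV'$ is orthogonal
to both $V'$ and $kU'$ in the real scalar product $\re X^*\!\cdot Z$. For any
angle $\tau$ we thus have
\begin{align}
\left(s+\tfrac12\right)\frac{R}{\cosh\eta}
&=|kV'|^2+b^2|V'|^2+|kU'|^2\nonumber\\
&=\big|(k+b\cos\tau)V'+k\sin\tau\,U'\big|^2
+\big|b\sin\tau\,V'-k\cos\tau\,U'\big|^2\;\ge\;|Y|^2\,,
\label{square}
\end{align}
where $Y\in N^+$ is the first component of $(k+b\cos\tau)V'+k\sin\tau\,U'$. From
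Eq.~(\ref{norm}),
\beq
Y(k=1)=(1+b\cos\tau)\cos\phi+\frac{\sin\tau\sin\phi}{\sqrt2}\,.
\eeq
We choose $\tau$ to maximize its modulus, which gives
$p+(b^2\cos^2\phi+\frac12\sin^2\phi)^{1/2}=p+r$. Also, $s+\frac12=|k+b|^2$ on
the cut, so $\av{\ln(s+\frac12)}=2\ln(1+b)$. Averaging the logarithm of
Eq.~(\ref{square}) and using Eq.~(\ref{jensen}), we obtain Eq.~(\ref{main}).

For the converse, let $R$ and $A$ satisfy Eq.~(\ref{main}). We set
$k_0=\tanh[\frac14(\av{\ln R}-L)]$, which lies in $[0,1)$, and
\beq
\Omega=\frac{k-k_0}{k+k_0}\;\frac{k+b}{pk+r}\;
\exp\left[\frac{k}{2\pi}\int_1^\infty
\frac{\ln\left[R(s')/\cosh\eta(s')\right]}{\sqrt{s'-1}\,(s'-s)}\,ds'\right].
\label{Omega}
\eeq
The real part of the exponent is a Poisson integral. It is bounded, equals
$\frac12\ln(R/\cosh\eta)$ on the cut, and equals the average of this function at
$k=1$. On the cut we also have $|k-k_0|=|k+k_0|$ and $|pk+r|^2=p^2s+\frac12$.
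Hence
\beq
\Omega(k=1)=1\,,\qquad
|\Omega|^2=\frac{s+\frac12}{p^2s+\frac12}\,\frac{R}{\cosh\eta}\quad(s>1)\,.
\eeq
It follows that $V'=(\Omega\cos\phi,\,0)$ and
$U'=(\Omega\sin\phi/(\sqrt2\,k),\,0)$ satisfy Eqs.~(\ref{sym}) and (\ref{norm}).
Inverting Eq.~(\ref{boost}), we find $F_{AV}=F_{VA}=0$ and
\begin{align}
F_{VV}&=\Omega\left[\cos\phi\,\cosh\psi
+\frac{\sin\phi}{\sqrt2\,k}\;y\sinh\psi\right],\nonumber\\
F_{AA}&=\Omega\left[\cos\phi\,\frac{\sinh\psi}{y}
+\frac{\sin\phi}{\sqrt2\,k}\,\cosh\psi\right].
\label{sol}
\end{align}
These amplitudes give exactly the prescribed $R$ and $A$.

It remains to see that they are of the form (\ref{KL}). Both are analytic in the
cut plane, real below threshold and bounded by a multiple of $1+1/|k|$, and they
take the values $1$ and $0$ at $s=0$. Cauchy's formula for $[F(s)-F(0)]/s$ then
gives Eq.~(\ref{KL}), with $d\rho=-\im F(s'+i0)\,ds'/(\pi s')$. We write each of
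the two densities as a difference of non-negative ones, so that
\beq
F_{VV}=1+s\,(D_1-D_2)\,,\qquad F_{AA}=s\,(D_3-D_4)\,,\qquad
D_n=\int_1^\infty\frac{d\rho_n(s')}{s-s'+i0}\,,\quad d\rho_n\ge0\,.
\label{four}
\eeq
Each $D_n$ is the propagator of a gluon of positive norm, with a non-negative
energy-dependent width proportional to $\im D_n^{-1}$. Two of these gluons have
vector couplings and two have axial couplings. The couplings are constant, and
the product $g^qg^t$ has opposite signs within each pair. This completes the
proof.

Three consequences follow.

(i) A heavy sector with $A\neq0$ cannot have $R=1$ at all masses. By
Eq.~(\ref{jensen}), $\av{\ln R}\ge\av{\ln|F_{VV}|^2}\ge0$, and the first
inequality is strict unless $U=0$. Applied to the solution with $R=e^L$, this
shows that $L[A]>0$ for every nonzero profile.

(ii) The smallest possible value of the peak excess is
\beq
\min\,\sup_s\,(R-1)=e^{L[A]}-1\,.
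\label{flat}
\eeq
It is attained by a constant $R$, so the optimal spectrum has no peak at all.

(iii) Let $W$ be any mass interval and $\omega_W$ the average of its indicator
function. The same asymmetry can be produced with
\beq
R=1\ \mbox{ outside }W\,,\qquad R=e^{L[A]/\omega_W}\ \mbox{ inside }W\,.
\label{window}
\eeq
No model with $R=1$ outside $W$ has a lower peak inside it.

Let us apply this to the benchmark of~\cite{stealth}, which has $M_G=850$ GeV
and a vector-like quark of mass $M_U=500$ GeV. Its couplings and widths give
$F_{VV}=1$, $F_{VA}=0$ and
\beq
F_{AA}=F_{AV}=\frac{-0.6}{1-M_G^2/m_{t\bar t}^2+i\gamma}\,,\qquad
\gamma=0.0389\left[\beta(3+\beta^2)
+28.9\,(1-z)^2\left(1+\tfrac z2\right)\Theta(1-z)\right].
\label{bench}
\eeq
Here $z=M_U^2/m_{t\bar t}^2$, we take $m_t=172.5$ GeV, and the prefactor is
fixed by $\Gamma_G=0.7\,M_G$. Equation~(\ref{RA}) gives $R\approx2.6$ at 750
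GeV. The invisibility found in~\cite{stealth} refers to reconstructed events,
including gluon fusion, at the precision available in 2011.

\begin{table}[t]
\caption{\label{tab} The benchmark of~\cite{stealth} at nine equally spaced
values of $\xi$, evaluated by hand from Eqs.~(\ref{RA}) and (\ref{bench}).}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
$\xi$ (degrees)&5&15&25&35&45&55&65&75&85\\
$m_{t\bar t}$ (GeV)&346&357&381&421&488&601&816&1333&3958\\
\hline
$R$&1.01&1.02&1.03&1.05&1.12&1.53&2.45&1.48&1.29\\
$A/A_0$&0.017&0.054&0.104&0.185&0.332&0.557&0.082&$-0.321$&$-0.357$\\
$\ln\cosh\eta$&0.000&0.001&0.005&0.017&0.058&0.186&0.003&0.054&0.068
\end{tabular}
\end{ruledtabular}
\end{table}

We take the asymmetry of this model as our input. The midpoint rule applied to
Table~\ref{tab} gives $\av{\ln\cosh\eta}\approx0.044$, and the trapezoidal rule
on the interleaved points gives $0.045$. Since $\phi\approx0.009$, the second
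term in $L$ is negligible, and we use $L\approx0.045$. The same partonic
asymmetry, at every mass, is then obtained with any of the following spectra:
\begin{itemize}
\item $R\approx1.046$ everywhere. The peak excess is about 35 times smaller than
in~\cite{stealth}. It is also half the minimum of $9\%$ that Eq.~(\ref{axial})
imposes at 600 GeV on every model with axial light-quark couplings.
\item $R=1$ exactly up to 4 TeV, and $R\approx2.3$ above ($\omega_W=0.055$).
\item $R=1$ exactly above 350 GeV, and $R\approx1.5$ in the first 5 GeV above
threshold ($\omega_W=0.108$), where phase space suppresses the rate.
\end{itemize}

There are also elementary examples that need no numerical integration. For
$0<c<1$ take
\beq
F_{VV}=\frac{C\,(k+b)}{k\sqrt{1+c^2}+\sqrt{b^2+c^2}}\,,\qquad
F_{AA}=c\left(1-\frac1k\right)F_{VV}\,,\qquad
C=\frac{\sqrt{1+c^2}+\sqrt{b^2+c^2}}{1+b}\,.
\label{simple}
\eeq
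On the cut $y^2|1-1/k|^2=s/(s+\frac12)$, and Eq.~(\ref{RA}) gives
\beq
R=C^2\,,\qquad A=\frac{3\beta c}{3-\beta^2+2c^2}\,.
\eeq
This provides a check of Eq.~(\ref{main}). For small $c$ we have
$\eta\simeq2cy$ and $L\simeq\frac12\av{\eta^2}-\phi^2/b$. With
$\av{y^2}=1/(1+b)$ this is $c^2/b$, which equals $\ln C^2$ at the same order.
Multiplying both form factors by
\beq
\exp\left[\left(\frac{\arctan(K/k)}{\arctan K}-1\right)\ln C\right]
\eeq
leaves $A$ unchanged and makes $R=1$ for all $s>1+K^2$. For $c=0.15$ the
asymmetry is $0.13$ at 500 GeV and tends to $0.22$. The excess is $1.8\%$ if it
is flat, or $18\%$ if it is confined below 350 GeV.

\section{Other implications at hadron colliders}
\label{other}

If all light flavors have the same form factors, then wherever $R=1$ the
leading-order distribution $d\sigma/dm_{t\bar t}$ is exactly that of the SM. This
holds at any hadron collider and for any parton densities. By Eq.~(\ref{window}),
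a measurement of this distribution over a limited range, however precise, cannot
bound the asymmetry unless something is assumed about the remaining masses.

The criterion extends to narrow octets below threshold. Suppose that they occupy
finitely many mass levels $0<s_j<1$, and let
\beq
k_j=\sqrt{1-s_j}\,,\qquad B=\prod_j\frac{k-k_j}{k+k_j}\,.
\eeq
The factor $B$ cancels the new poles and has unit modulus on the cut. Applying
Eq.~(\ref{jensen}) to $BY$ instead of $Y$, we obtain
\beq
\av{\ln R}\ge L[A]-2\sum_j\ln\frac{1+k_j}{1-k_j}\,.
\label{lightbound}
\eeq
This condition is again sufficient. We replace $\Omega$ by $\Omega/B$ and take
$4\,{\rm artanh}\,k_0$ equal to the difference between the two sides of
Eq.~(\ref{lightbound}). The new poles have real residues, and each describes one
vector and one axial octet. A single light level with $k_1\ge\tanh(L/4)$
therefore allows $R=1$ at \textit{all} masses. For the asymmetry in
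Table~\ref{tab}, any mass below 344 GeV is enough.

Exact invisibility is even possible with no continuum. Take $F_{VA}=0$ and
\beq
F_{VV}=1-\frac{2s^2}{d}\,,\qquad F_{AV}=\frac{8s(2s-1)}{d}\,,\qquad
F_{AA}=\frac{4s(2s+1)}{d}\,,
\eeq
where
\beq
d=s^2+16(2s-1)^2+8(2s+1)(s-1)=81s^2-72s+8\,.
\eeq
The first form of $d$ shows that $R=1$ identically. The poles lie at
$s=(4\pm2\sqrt2)/9$, and each has a real $2\times2$ residue matrix. Four narrow
octets, two near 125 GeV and two near 300 GeV, thus leave the whole Born spectrum
unchanged while giving $A=0.17$ at 500 GeV.

Two signatures of the model in~\cite{stealth} turn out not to be general. Our
solution (\ref{sol}) conserves parity, so it gives no longitudinal top
polarization. The asymmetry also need not change sign, as Eq.~(\ref{simple})
shows, even when all the new spectral weight lies above $2m_t$.

Other searches remain important. Top-pair production fixes only the products
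$g^qg^t$, so dijet rates can be lowered at the cost of more four-top
events~\cite{fourtop}. Pair production of the octets does not depend on these
couplings and is a strong constraint on light states~\cite{multijet}. We have
not fitted these data or flavor observables, and we do not claim that our
examples satisfy them. The asymmetry in Table~\ref{tab} serves only for
comparison with~\cite{stealth}.

\section{Summary and discussion}

A large width makes a heavy gluon harder to see, but widths alone cannot remove
the excess that accompanies an asymmetry when the light-quark couplings are
axial. We have found the exact limit of what any set of $s$-channel gluons can
achieve. Each asymmetry profile has a cost $L[A]$, and the only constraint on the
mass spectrum of a heavy sector is $\av{\ln R}\ge L[A]$. Four gluons attain this
limit. They reproduce the asymmetry of the original stealth gluon with a flat
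excess below $5\%$, or with no excess outside a chosen window. Lighter octets
relax the condition by a known amount and allow a spectrum that is standard at
all masses.

The results are exact at Born level for the distribution integrated over angles.
QCD corrections, the top width and detector acceptance will leave residual
differences, especially for a window close to threshold. The four gluons in
Eq.~(\ref{four}) are specified by their spectral densities, which must be tuned
to one another. We have not derived them from a model with definite decay
products.

The lesson for searches is that agreement of the $t\bar t$ mass spectrum with the
SM does not exclude a large octet amplitude inside the measured range. Such an
amplitude has to be constrained through angular and spin observables, or through
direct production of the new states.

\end{document}
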